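# The sign of the ³D₁ nucleon-nucleon phase shift for a pion mass of 469 MeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a pion mass of 469 MeV, the covariant chiral nuclear force reproduces the lattice QCD results for $\delta_{3S1}$ and $\varepsilon_1$, but it gives a negative $\delta_{3D1}$ where the central lattice values are positive. In this work, we show that this does not put the chiral force in conflict with the lattice wave function. We prove that an $S$ matrix is compatible with the zero-energy wave function behind a leading-order HAL QCD potential if and only if it has the same scattering length, effective range, and threshold mixing parameter. We then construct a Hamiltonian that returns exactly the lattice potential and yet has the chiral $D$-wave eigenphase. For local forces, we derive the exact error due to the omitted spin-orbit term and the sharp range of the $D$-wave threshold parameter. Finally, we show that chiral forces need not give a negative sign. With the couplings of the covariant study, the static next-to-next-to-leading-order force has $\delta_{3D1}>0$ near threshold at 469 MeV, for all contact terms and momentum-space regulators that produce no bound state.

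## I. INTRODUCTION

The quark mass dependence of the nuclear force can be studied both in lattice QCD and in chiral effective field theory (ChEFT). Comparing the two requires knowing which lattice phase shifts are fixed by the simulation, and which depend on the ansatz used to analyze it.

In Ref. [1], the HAL QCD Collaboration computed the $^3S_1$-$^3D_1$ phase shifts for pion masses down to 469 MeV. They were obtained from a central and a tensor potential, which form the leading order (LO) of a derivative expansion [2]. In Refs. [3,4], Bai *et al.* analyzed the 469 MeV results in covariant ChEFT [5]. At next-to-leading order (NLO), Ref. [4] described $\delta_{3S1}$ and $\varepsilon_1$ up to $T_{\rm lab}=200$ MeV. At next-to-next-to-leading order (NNLO), the description became worse. All orders gave a negative $\delta_{3D1}$, while the lattice values are positive, although consistent with zero. This mismatch was left as an open problem, and a similar one occurs for $\Lambda_cN$ scattering [6]. More recently, the coupled channel has been extracted from finite-volume spectra near 710 MeV [7] and at 200 and 280 MeV [8]. These studies use other ensembles and do not settle the question at 469 MeV.

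The accuracy of the LO potential was tested numerically in Ref. [9], and the spin-orbit force was measured for odd parity in Ref. [10]. The dependence of the potential on the interpolating field, its non-uniqueness, and its derivative expansion were examined in solvable models [11–13]. To our knowledge, the set of $S$ matrices allowed by a given coupled-channel wave function has not been characterized.

In the present work, we give this characterization and use it to resolve the mismatch. Our tools are classical: rank-one unitary transformations [14], the effective range integral [15], separable inverse scattering [16], and variational bounds [17]. All results are analytic, and we perform no new fit.

This work is organized as follows. Sec. II sets up the scattering problem. In Sec. III, we determine what the lattice wave function fixes and then bound the chiral prediction. Sec. IV contains a summary and outlook.

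## II. THEORETICAL FRAMEWORK

After multiplication by the nucleon mass $M$, the radial Hamiltonian is

$$
H=H_0+V,\qquad H_0=-\frac{d^2}{dr^2}+{\rm diag}\Big(0,\frac{6}{r^2}\Big),\qquad E=k^2 .
\tag{1}
$$

It acts on pairs $(u,w)$ of $S$- and $D$-wave functions. We write $e_S=(1,0)$ and $e_D=(0,1)$. A function *decays rapidly* if it stays square integrable when multiplied by any power of $r$. The symbol $\simeq$ denotes equality at large $r$ up to such a function.

We call $H$ *admissible* if two conditions hold:

- $V$ is real and symmetric, possibly nonlocal, and $(1+r)^nV(1+r)^n$ is bounded for every $n$.
- $H$ has no bound state and no zero-energy resonance.

We use the standard facts of scattering theory [18] that the scattering states of such an $H$ are complete and smooth in $k$, and that $H\ge \kappa H_0$ for some $\kappa>0$.

Let $\hat j_L$ and $\hat n_L$ be the Riccati-Bessel functions of argument $kr$ that approach $\sin(kr-L\pi/2)$ and $\cos(kr-L\pi/2)$. Define

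$$
J={\rm diag}(\hat j_0/k,\ \hat j_2/k^3),\qquad N={\rm diag}(\hat n_0,\ k^2\hat n_2).
$$

Both are entire in $E$. At $E=0$ they equal ${\rm diag}(r,r^3/15)$ and ${\rm diag}(1,3/r^2)$. The regular matrix solution $\Psi_E$ defines a real symmetric matrix $A(E)$ and the $K$ matrix:

$$
\Psi_E\simeq J-NA(E),\qquad
K=-\begin{pmatrix}kA_{SS}&k^3A_{SD}\\k^3A_{SD}&k^5A_{DD}\end{pmatrix}.
\tag{2}
$$

With a dot denoting $d/dE$, the threshold parameters are

$$
a_0=A_{SS}(0),\quad r_0=2\dot A_{SS}(0)/a_0^2,\quad a_{02}=A_{SD}(0),\quad a_2=A_{DD}(0).
\tag{3}
$$

The Stapp phases [19] behave as $\delta_{3S1}\to-a_0k$, $\varepsilon_1\to-a_{02}k^3$, and $\delta_{3D1}\to-a_2k^5$.

We also use the eigenphases $\delta_\alpha,\delta_\beta$ [20]. Their eigenvectors are $e_\alpha=(\cos\varepsilon_B,\sin\varepsilon_B)$ and $e_\beta=(-\sin\varepsilon_B,\cos\varepsilon_B)$. Near threshold, $\delta_\beta\to-a_\beta k^5$ with $a_\beta=a_2-a_{02}^2/a_0$. The two parametrizations are related by

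$$
\cos2\varepsilon_1\,e^{2i\delta_{3D1}}=\cos^2\!\varepsilon_B\,e^{2i\delta_\beta}+\sin^2\!\varepsilon_B\,e^{2i\delta_\alpha}.
\tag{4}
$$

For regular functions $\phi\simeq Jx-Ny$ and $\phi'\simeq Jx'-Ny'$, integration by parts gives

$$
\langle\phi|(H-E)\phi'\rangle-\langle(H-E)\phi|\phi'\rangle=x'\!\cdot y-x\cdot y'.
\tag{5}
$$

We need two consequences. The first compares $H$ with a second Hamiltonian $H_{\rm lat}$:

$$
A(E)-A_{\rm lat}(E)=\langle\Psi_E|V-V_{\rm lat}|\Psi^{\rm lat}_E\rangle .
\tag{6}
$$

The second is the variational bound [17]. At $E=0$, the form

$$
I[\phi,\phi']=x\cdot y'+\langle\phi|H\phi'\rangle
$$

is symmetric by Eq. (5), and $I[\phi,\Psi_0x']=x\cdot A(0)x'$. Writing $\phi=\Psi_0x+\xi$, we obtain

$$
I[\phi,\phi]=x\cdot A(0)x+\langle\xi|H\xi\rangle\ \ge\ x\cdot A(0)x .
\tag{7}
$$

For trial functions with a kink, $\langle\phi|H\phi\rangle$ is understood as a quadratic form.

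The lattice potential is

$$
V_{\rm lat}=V_C^{\rm lat}+V_T^{\rm lat}S_{12},\qquad
S_{12}=\begin{pmatrix}0&\sqrt8\\ \sqrt8&-2\end{pmatrix}.
\tag{8}
$$

Its two radial functions are fixed by requiring one measured pair $(u,w)$ to solve the time-dependent Schrödinger equation. We take $V_{\rm lat}$ to be bounded and exponentially decaying. At 469 MeV it is attractive at threshold and does not bind [1], so $H_{\rm lat}$ is admissible and $a_0<0$.

Unless stated otherwise, we idealize the wall-source input by its large-volume, large-time limit, $\psi=\Psi_0^{\rm lat}e_S$. We call an $S$ matrix *compatible* with $\psi$ if it belongs to an admissible $H'$ with $H'\psi=0$. The LO analysis of any such $H'$ returns $V_{\rm lat}$, and hence the three lattice curves at all energies.

## III. RESULTS AND DISCUSSIONS

We first treat general short-range forces, then local forces, and finally the chiral force.

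### A. Information contained in the lattice wave function

We allow any finite number of input states.

**Theorem 1.** *Let $H$ and $H_{\rm lat}$ be admissible. Let $\psi_j=\Psi^{\rm lat}_{E_j}x_j$, $j=1,\dots,n$, be solutions at distinct energies $E_j\ge0$ where $A$ and $A_{\rm lat}$ are finite. There is an admissible $H'$ with the same $S$ matrix as $H$ at all energies, and with $H'\psi_j=E_j\psi_j$ for all $j$, if and only if*

$$
A(E_j)x_j=A_{\rm lat}(E_j)x_j,\qquad x_j\cdot\dot A(E_j)x_j=x_j\cdot\dot A_{\rm lat}(E_j)x_j
\tag{9}
$$

*for all $j$.*

*Proof.* Suppose that $H'$ exists, and put $W=V'-V_{\rm lat}$. Then $W\psi_j=0$, and uniqueness of the regular solution gives $\Psi'_{E_j}x_j=\psi_j$. By Eq. (6),

$$
x\cdot(A-A_{\rm lat})x_j=\langle\Psi'_Ex|W|\Psi^{\rm lat}_Ex_j-\psi_j\rangle=O(E-E_j).
\tag{10}
$$

For $x=x_j$, we may also subtract $\psi_j$ on the left, so the result is $O((E-E_j)^2)$. This proves Eq. (9).

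Conversely, assume Eq. (9) and first take $n=1$. Put $\phi=\Psi_{E_1}x_1$, $g=\phi-\psi_1$, and $W=V-V_{\rm lat}$. By the first condition, $g$ decays rapidly. It satisfies

$$
W\psi_1=-(H-E_1)g,\qquad W\phi=-(H_{\rm lat}-E_1)g .
$$

Now differentiate Eq. (6), and use $(H-E_1)\dot\phi=\phi$ and $(H_{\rm lat}-E_1)\dot\psi_1=\psi_1$:

$$
x_1\cdot(\dot A-\dot A_{\rm lat})x_1
=\langle\dot\phi|W|\psi_1\rangle+\langle\phi|W|\dot\psi_1\rangle
=-\langle g|\phi+\psi_1\rangle .
\tag{11}
$$

The second condition makes this vanish, so that $2\langle g|\phi\rangle=\langle g|g\rangle$. The reflection

$$
U=1-2\,\frac{|g\rangle\langle g|}{\langle g|g\rangle}
\tag{12}
$$

therefore maps $\phi$ to $\phi-g=\psi_1$. If $g=0$, take $U=1$.

Set $H'=UHU$. The difference $H'-H$ has finite rank and is built from the rapidly decaying functions $g$ and $Hg$, so $H'$ is admissible. Its solutions $U\Psi_E\simeq\Psi_E$ give the same $S$ matrix, and $H'\psi_1=E_1\psi_1$.

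For $n>1$, repeat this step. Suppose that the current $H$ already has the solution $\psi_i$, so that $W\psi_i=0$. The next vector $g_j$ then obeys

$$
(E_i-E_j)\langle\psi_i|g_j\rangle=\langle\psi_i|(H-E_j)g_j\rangle=-\langle W\psi_i|\psi_j\rangle=0 .
$$

Hence the next reflection leaves $\psi_i$ unchanged. ∎

Each input state thus fixes exactly three real numbers. For the lattice wave function, these are $a_0$, $r_0$, and $a_{02}$. Equation (10) also gives the error of the LO analysis:

$$
A-A_{\rm lat}=\begin{pmatrix}O(k^4)&O(k^2)\\O(k^2)&O(1)\end{pmatrix}.
\tag{13}
$$

All three Stapp phases have an error of order $k^5$. This is a relative error of order $k^4$ for $\delta_{3S1}$, of order $k^2$ for $\varepsilon_1$, and of order one for $\delta_{3D1}$. The first two are the quantities that Ref. [4] could fit.

If $V$ and $V_{\rm lat}$ agree beyond a radius $R$ and are local there, then $g$ vanishes for $r>R$. The reflection then leaves a common one-pion-exchange (OPE) tail untouched. If $e^{\mu r}Ve^{\mu r}$ is bounded for both potentials, the same proof covers $-\mu^2<E_j<0$. This accommodates a finite-volume ground state slightly below threshold.

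### B. Freedom of the $\beta$ eigenphase

The force of Ref. [4] has a sharp cutoff and may depend on the energy, so it need not be admissible. We therefore give a construction that uses only its phase shifts.

We call an $S$ matrix *regular* if $\delta_\alpha/k$, $\varepsilon_B/k^2$, and $\delta_\beta/k^5$ are smooth functions of $k^2$ up to slightly beyond a chosen $k_{\max}$. This is the usual threshold behavior. It holds for $H_{\rm lat}$, whose $S$ matrix is analytic in $k$ and has $a_0\neq0$. We extend the phase shifts to $k<0$ as odd functions, and $\varepsilon_B$ as an even function.

**Lemma.** *Let $H$ be admissible with a regular $S$ matrix. Choose the eigenchannel $\alpha$ ($\ell=0$) or $\beta$ ($\ell=2$). Let*

$$
\theta(k)=\sigma k^{2\ell+1}h(k)^2,\qquad \sigma=\pm1,\qquad|\theta|<\pi ,
$$

*where $h$ is smooth, even, and supported in the regular interval. Then a rank-one term adds $\theta$ to the chosen eigenphase and keeps $H$ admissible. It leaves $\varepsilon_B$, the other eigenphase, and all states of the other eigenchannel unchanged.*

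*Proof.* Let $\delta$ and $e$ be the chosen eigenphase and eigenvector. The corresponding real states are $\phi_k\simeq(\hat j\cos\delta+\hat n\sin\delta)e$, with $\hat j={\rm diag}(\hat j_0,\hat j_2)$ and likewise for $\hat n$. They satisfy $\langle\phi_k|\phi_{k'}\rangle=\frac\pi2\delta(k-k')$. Define

$$
\Omega(E)=\exp\Big[-\frac1\pi\int_0^\infty\frac{\theta(\sqrt{E'})\,dE'}{E'-E}\Big],\qquad
b(k)=k^{\ell+1}h(k)\Big[|\Omega(k^2)|\frac{\sin\theta}{\theta}\Big]^{1/2},
\tag{14}
$$

$$
\chi=\frac2\pi\int_0^\infty b(k)\,\phi_k\,dk,\qquad \Delta V=-\sigma|\chi\rangle\langle\chi| .
\tag{15}
$$

Up to a sign, $\ln|\Omega(k^2)|$ is the Hilbert transform of the odd function $\theta$. It is therefore smooth and even, and $b$ is smooth, odd, and compactly supported.

We first check that $\chi$ decays rapidly. For even $L$, changing the sign of $k$ turns $\hat n_L+i\hat j_L$ into its complex conjugate. Hence

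$$
\chi\simeq\frac1{i\pi}\int_{-\infty}^{\infty}b(k)\,e^{i\delta(k)}\,(\hat n+i\hat j)\,e(k)\,dk .
$$

Here $\hat n_0+i\hat j_0=e^{ikr}$ and $\hat n_2+i\hat j_2=e^{ikr}[3/(kr)^2-3i/(kr)-1]$. In either eigenchannel the $D$ component of $b\,e$ is $O(k^3)$, which cancels the pole at $k=0$. Each term is thus the Fourier transform of a smooth, compactly supported function, and decays rapidly.

The vector $\chi$ is orthogonal to all states of the other eigenchannel, so these are unchanged. In the chosen channel, $\sigma b^2/k=|\Omega|\sin\theta$, and the Fredholm determinant is

$$
1-\sigma\langle\chi|(H-E)^{-1}|\chi\rangle
=1-\frac1\pi\int_0^\infty\frac{|\Omega|\sin\theta}{E'-E}\,dE'=\Omega(E).
\tag{16}
$$

The last step is the dispersion relation for $\Omega$, which follows from $\Omega(E+i0)=|\Omega|e^{-i\theta}$ and $\Omega(\infty)=1$. The eigenvalue of $S$ is multiplied by $\Omega(E-i0)/\Omega(E+i0)=e^{2i\theta}$. Since $\Omega$ has no zeros, even on the cut or at threshold, no bound state or zero-energy resonance appears. ∎

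This is the separable inversion of Ref. [16], carried out inside one eigenchannel of an interacting Hamiltonian. It complements the transformations of Ref. [21], which change the mixing angle at fixed eigenphases.

**Theorem 2.**

*(a) Let $\tilde\delta_\beta/k^5$ be any smooth function of $k^2$. There is an admissible $H'$ with the same $\alpha$-wave functions as $H_{\rm lat}$ at every energy, the same $\delta_\alpha$ and $\varepsilon_B$, and $\delta_\beta=\tilde\delta_\beta$ on $[0,k_{\max}]$.*

*(b) A regular $S$ matrix on $[0,k_{\max}]$ is compatible with $\psi$ if and only if its $a_0$, $r_0$, and $a_{02}$ equal the lattice values.*

*Proof.* Any required shift has the form $k^{2\ell+1}t(k)$, with $t$ smooth and even. Choose $c>\max|t|$, and a smooth even cutoff function $s$ that equals one on $[0,k_{\max}]$. On this interval,

$$
t=(s\sqrt{t+c}\,)^2-(s\sqrt c\,)^2 .
$$

Splitting each term into equal parts makes every step smaller than $\pi$. Finitely many applications of the Lemma therefore produce the shift.

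For (a), apply them to the $\beta$ channel of $H_{\rm lat}$. For (b), start from $H_0$, for which $S=1$ and the target $\varepsilon_B(k)$ defines a valid eigenbasis. Generating $\delta_\alpha$ and $\delta_\beta$ in turn gives an admissible $H$ with the target $S$ matrix. Theorem 1 completes the proof. ∎

Theorem 2 answers the question left open in Ref. [4]. In part (a), take $\tilde\delta_\beta$ to be the NLO covariant prediction. The resulting Hamiltonian has the chiral $\beta$ eigenphase. Its LO lattice analysis nevertheless gives exactly $V_{\rm lat}$, including the positive $\delta_{3D1}$. By Eq. (4), $\delta_{3D1}$ itself can take any value as long as $|\varepsilon_B|<\pi/4$.

By part (b), the full NLO $S$ matrix is compatible with the lattice wave function if it reproduces three threshold numbers. These are constrained by the low-energy fit to $\delta_{3S1}$ and $\varepsilon_1$, for which Ref. [4] found $\chi^2/{\rm d.o.f.}=0.02$.

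The same criterion applies at NNLO. In Ref. [4], the deviation at higher energies was tentatively attributed to a pion-mass dependence of the couplings $c_i$. That inference needs the additional assumption that the LO lattice potential is accurate at those energies.

### C. The omitted spin-orbit force

The mismatch does not require nonlocality. Every real symmetric local potential in this channel has the form

$$
V=V_C+V_TS_{12}+V_{LS}\,\mathbf L\cdot\mathbf S,\qquad \mathbf L\cdot\mathbf S={\rm diag}(0,-3).
$$

For an input $(u,w)$, define

$$
\rho=w/u,\qquad \nu=(-\rho,1),\qquad d=1-\rho/\sqrt2-\rho^2 .
$$

The linear system that determines Eq. (8) has determinant $\sqrt8\,u^2d$. We assume that $u$ and $d$ do not vanish for $r>0$. Note that $d>0$ for $-\sqrt2<\rho<1/\sqrt2$.

Let $\Phi\simeq J-NA^W$ be the zero-energy solution of $H_{\rm lat}$ outside a hard wall at $r=R$, with $\Phi=0$ inside. We denote the elements of $A^W$ by $a_0^W$, $a_{02}^W$, and $a_2^W$.

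**Theorem 3.**

*(a) If the true potential is local, then for any input, including a correlator at finite time,*

$$
V-V_{\rm lat}=-\frac{3V_{LS}}{d}\,\nu\nu^T .
\tag{17}
$$

*If $d>0$ and $V_{LS}\le0$, the LO eigenphases are upper bounds on the true ones at every energy.*

*(b) Let $H$ be admissible with $H\psi=0$, and let $V-V_{\rm lat}$ act only in $r<R$. Then*

$$
a_2\le a_2^{\max}=a_2^W-\frac{(a_{02}^W-a_{02})^2}{a_0^W-a_0}.
\tag{18}
$$

*Every value below $a_2^{\max}$ is attained by a local potential.*

*Proof.* (a) The matrix $X=V-V_{\rm lat}$ is symmetric and annihilates $(u,w)$, so it is a multiple of $\nu\nu^T$. The combination $X_{DD}-X_{SS}+X_{SD}/\sqrt2$ vanishes for central and tensor terms. It equals $-3$ for $\mathbf L\cdot\mathbf S$ and $d$ for $\nu\nu^T$. This gives Eq. (17).

Under the stated signs, $X\ge0$. Along $V_{\rm lat}+\lambda X$, Eq. (6) gives $\partial\delta/\partial\lambda=-\langle\phi_k|X|\phi_k\rangle/k\le0$ for each eigenphase.

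(b) Consider the trial function $\phi_c=c\psi+\Phi(e_D-c\,e_S)$. It has $x=e_D$. Inside $R$ it equals $c\psi$, so $V-V_{\rm lat}$ annihilates it and $I$ may be evaluated with $H_{\rm lat}$. We have

$$
I[\Phi x,\Phi x]=x\cdot A^Wx,\qquad I[\Phi x,\psi]=x\cdot A_{\rm lat}(0)e_S,\qquad I[\psi,\psi]=a_0 ,
$$

and therefore

$$
I[\phi_c,\phi_c]=a_2^W-2c\,(a_{02}^W-a_{02})+c^2(a_0^W-a_0).
$$

Equation (7) gives $a_0^W>a_0$. Minimizing over $c$ and using Eq. (7) again proves Eq. (18).

To attain all smaller values, add $\lambda\nu\nu^T$ to $V_{\rm lat}$ for $r<R$. By Eq. (7),

$$
a_2(\lambda)=\min_{x=e_D}\Big\{I_{\rm lat}[\phi,\phi]+\lambda\int_0^R(\nu\cdot\phi)^2\,dr\Big\}.
$$

This function is nondecreasing and concave, hence continuous, on the interval $(\lambda_c,\infty)$ where the Hamiltonian is admissible. Here $\lambda_c$ is negative and finite, since a sufficiently negative $\lambda$ binds.

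As $\lambda\to\infty$, the minimizers stay bounded in the energy norm, because $H_{\rm lat}\ge\kappa H_0$. A weak limit $\phi$ obeys $\nu\cdot\phi=0$ on $(0,R)$ and $I_{\rm lat}[\phi,\phi]\le\lim a_2(\lambda)$. In particular, $\phi(R)=c\psi(R)$ for some $c$. The difference $\phi-\phi_c$ vanishes at $R$, and $\phi_c$ solves the equation on both sides of $R$. The cross term therefore vanishes, and

$$
I_{\rm lat}[\phi,\phi]\ge I_{\rm lat}[\phi_c,\phi_c]\ge a_2^{\max}.
$$

Thus $a_2(\lambda)\to a_2^{\max}$.

At $\lambda=\lambda_c$, there is a nonzero zero-energy solution $\zeta\simeq-Ny$. Applying Eq. (5) to $\psi$ and $\zeta$ gives $y_S=0$. For a local potential, $y=0$ would force $\zeta=0$, so $y_D\ne0$. Then $I[\phi+s\zeta,\phi+s\zeta]=I[\phi,\phi]+2sy_D$ is unbounded below in $s$. Hence $a_2(\lambda)\to-\infty$ as $\lambda\downarrow\lambda_c$, and continuity gives all intermediate values. ∎

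If the potential is negligible beyond $R$, then $A^W={\rm diag}(R,R^5/45)$. For $a_0<0$, this gives

$$
a_2^{\max}=\frac{R^5}{45}-\frac{a_{02}^2}{R+|a_0|},\qquad
a_\beta^{\max}=\frac{R^5}{45}+\frac{R\,a_{02}^2}{|a_0|(R+|a_0|)}>0 .
\tag{19}
$$

In this case a negative $\delta_\beta$ at threshold is always allowed. A negative Stapp coefficient $-a_2$ is allowed exactly when $R^5(R+|a_0|)>45a_{02}^2$.

Equation (17) also shows why the omitted force is easy to miss. Relative to its effect on the $DD$ element, it shifts $V_C$ only at order $\rho^2$ and $V_T$ at order $\rho$. Stable central and tensor potentials [9] therefore constrain it only weakly.

### D. NLO and NNLO chiral forces

We now turn to the chiral side. In the isospin-zero channel, the static pion-exchange potential is

$$
v_c+v_s\,\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2+v_t\,\boldsymbol\sigma_1\!\cdot\!\mathbf q\ \boldsymbol\sigma_2\!\cdot\!\mathbf q .
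$$

With dimensionally regularized loops, and up to contact terms, its components are [22,23]

$$
\begin{aligned}
\text{LO:}\quad&v_t=\frac{3g_A^2}{4f_\pi^2(q^2+m_\pi^2)},\\
\text{NLO:}\quad&v_c=\frac{L(q)}{128\pi^2f_\pi^4}\Big[4m_\pi^2(5g_A^4-4g_A^2-1)+q^2(23g_A^4-10g_A^2-1)+\frac{48g_A^4m_\pi^4}{\omega^2}\Big],\\
&v_t=-\frac{v_s}{q^2}=-\frac{3g_A^4L(q)}{64\pi^2f_\pi^4},\\
\text{NNLO:}\quad&v_c=-\frac{3g_A^2}{16\pi f_\pi^4}\big[2m_\pi^2(2c_1-c_3)-c_3q^2\big](2m_\pi^2+q^2)G(q),\\
&v_t=-\frac{v_s}{q^2}=\frac{3g_A^2c_4}{32\pi f_\pi^4}\,\omega^2G(q).
\end{aligned}
\tag{20}
$$

Here $\omega^2=4m_\pi^2+q^2$, $L=(\omega/q)\ln[(\omega+q)/2m_\pi]$, and $G=\arctan(q/2m_\pi)/2q$.

**Theorem 4.** *Add arbitrary contact terms with at most two derivatives to Eq. (20). Multiply the sum by $F(p'^2)F(p^2)$, where $F$ is any Schwartz function with $F(0)=1$. If the resulting Hamiltonian is admissible, then $a_2\le B$, where*

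$$
B=\frac{Mg_A^2}{12\pi f_\pi^2m_\pi^4}\left[1+\frac{(184g_A^4-42g_A^2-3)\,m_\pi^2}{4800\pi^2g_A^2f_\pi^2}+\frac{(42c_1+129c_3-110c_4)\,m_\pi^3}{2400\pi f_\pi^2}\right].
\tag{21}
$$

*Proof.* Use $\phi=(0,r^3/15)$ in Eq. (7). This gives $a_2\le B\equiv\langle\phi|V|\phi\rangle$, the Born term at threshold. It is determined by the $p'^2p^2$ coefficient of the $DD$ matrix element in momentum space. Neither the contact terms nor $F$ affect that coefficient.

Let $[v]_n$ denote the coefficient of $q^n$ in $v$. Then $B$ is a linear combination of $[v_c+v_s]_4$ and $[v_t]_2$, whose weights can be found from a smooth test potential. For such a potential,

$$
[v]_4=\frac\pi{30}\int r^6v(r)\,dr,\qquad [v]_2=-\frac{2\pi}3\int r^4v(r)\,dr .
$$

In the $^3D_1$ wave, $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=1$ and $S_{12}=-2$. The coordinate-space potential is then $v_c+v_s+\frac13(v_t''-4v_t'/r)$. Integrating it against $Mr^6/225$ gives

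$$
B=\frac{M}{45\pi}\big(6[v_c+v_s]_4-5[v_t]_2\big).
\tag{22}
$$

The loop functions have the expansions

$$
L=1+\frac{q^2}{12m_\pi^2}-\frac{q^4}{120m_\pi^4}+\dots,\qquad
4m_\pi G=1-\frac{q^2}{12m_\pi^2}+\frac{q^4}{80m_\pi^4}+\dots
$$

They yield the following coefficients, with $[v_s]_4=-[v_t]_2$ at NLO and NNLO.

| Order | $[v_c]_4$ | $[v_t]_2$ |
|---|---|---|
| LO | $0$ | $-\dfrac{3g_A^2}{4f_\pi^2m_\pi^4}$ |
| NLO | $\dfrac{43g_A^4-14g_A^2-1}{2560\pi^2f_\pi^4m_\pi^2}$ | $-\dfrac{g_A^4}{256\pi^2f_\pi^4m_\pi^2}$ |
| NNLO | $\dfrac{g_A^2(14c_1+43c_3)}{1280\pi f_\pi^4m_\pi}$ | $\dfrac{g_A^2c_4}{64\pi f_\pi^4m_\pi}$ |

Substitution into Eq. (22) gives Eq. (21). ∎

We evaluate the bound with $(c_1,c_3,c_4)=(-1.39,-6.61,3.92)$ GeV$^{-1}$ [5] and $M=1161$ MeV [1]. At 469 MeV, the extrapolation formulas of Ref. [4] give $g_A=1.184$ and $f_\pi=120.1$ MeV. The latter has been divided by $\sqrt2$ to match the normalization of Eq. (20). Then

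$$
B=0.0185\,(1+0.069-1.273)\ {\rm fm}^5=-0.0038\ {\rm fm}^5 .
\tag{23}
$$

Every force covered by Theorem 4 therefore has **a positive $\delta_{3D1}$ near threshold at 469 MeV**. This includes all orders of iteration. The absence of a bound state, which the theorem assumes, is also what the lattice finds.

Three remarks are in order.

First, the bracket in Eq. (21) is $0.96$ at the physical point and changes sign near 440 MeV. At 469 MeV it stays negative unless the $c_i$ are all reduced by more than 16%. With the physical values $g_A=1.29$ and $f_\pi=92.4$ MeV, it would be $-1.01$. The attraction from $c_3$ and $c_4$ suggests a systematic reason why the NNLO prediction of $\delta_{3D1}$ in Ref. [4] came closer to the lattice.

Second, the theorem concerns the Stapp phase near threshold and the static two-flavor force. It does not cover the covariant force, which contains a $p'^2p^2$ contact term and relativistic corrections. Such terms matter at 469 MeV. The entire OPE Born term, $0.0185$ fm$^5$, equals the $a_2$ of a hard sphere of radius 0.96 fm. At the physical point, the corresponding radius is 2.8 fm.

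Third, the leading two-pion-exchange spin-orbit potential [22], which is of higher order than Eq. (20), reads for isospin zero

$$
\frac{V_{LS}}{M}=-\frac{3g_A^2\,e^{-2z}(1+z)}{64\pi^2Mf_\pi^4r^6}\Big[g_A^2(2+2z+z^2)+2(g_A^2-1)(1+z)\Big],\qquad z=m_\pi r .
\tag{24}
$$

It is negative for $g_A>1$. By Theorem 3(a), omitting a force of this sign makes the lattice eigenphases too large when $d>0$, which is the direction of the observed mismatch. As a first-order estimate, with $\rho=0$ and a free $D$ wave, it shifts $a_2$ by

$$
\frac{g_A^2(9g_A^2-4)}{2560\pi^2f_\pi^4m_\pi}\approx0.0015\ {\rm fm}^5 .
$$

This is about 40% of $|B|$.

## IV. SUMMARY AND OUTLOOK

In this work, we determined exactly what the wave function behind a LO HAL QCD potential implies for $^3S_1$-$^3D_1$ scattering. It fixes $a_0$, $r_0$, and $a_{02}$, and every regular $S$ matrix with these values is compatible with it. We constructed a Hamiltonian that has the chiral $\beta$ eigenphase and still yields the three lattice curves when analyzed at LO. For local forces of given range, we found the exact error and the sharp range of $a_2$. We also proved that the static NNLO force, with the couplings used in Ref. [4] and no bound state, has a positive $\delta_{3D1}$ near threshold at 469 MeV. Thus the lattice wave function does not require a positive $\beta$ eigenphase, and ChEFT does not require a negative $\delta_{3D1}$.

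These results do not determine the true sign in QCD, nor how large the terms omitted from the lattice potential actually are. We have also neglected the mixing with $J\ge3$ in a cubic box. The ensemble of Ref. [1] is SU(3) symmetric. This does not affect Theorems 1–3, but Theorem 4, like Ref. [4], omits explicit kaon and eta exchange.

Theorem 2 shows that further $\alpha$-wave functions cannot decide the sign without an assumption on the form of the potential. A model-independent determination needs states with a $\beta$-wave component, as in the finite-volume analyses of Refs. [7,8]. Until they are available at this mass, the LO lattice $\delta_{3D1}$ should not be used as a test of chiral forces. The same applies to the $\Lambda_cN$ comparison of Ref. [6], since Theorems 1–3 use no property specific to two nucleons.
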